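# Every closed 3-manifold bounds a 4-manifold with infinitely many smooth structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed 3-manifold $Y$ bounds infinitely many compact smooth 4-manifolds that are homeomorphic relative to $Y$ and pairwise non-diffeomorphic. Even the universal covers of their interiors are pairwise non-diffeomorphic. If $Y$ is oriented, the 4-manifolds can be chosen oriented and without non-trivial connected finite covers. This answers a question of Etnyre, Min and Mukherjee. We also prove that every overtwisted contact 3-manifold has infinitely many homeomorphic, pairwise non-diffeomorphic strong symplectic caps.

## 1. Introduction

### Previous results

Etnyre, Min and Mukherjee asked whether every 3-manifold bounds a 4-manifold with infinitely many smooth structures [EMM, Question 2]. Extending work of Gompf [Go] and Yasui [Ya], they gave a positive answer for a closed connected oriented $Y$ in three cases [EMM, Theorems 1.1, 1.2, 1.6].

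* $Y$ or $-Y$ has a contact structure $\xi$ with $c^+(\xi)\ne0$. The fillings are then simply connected symplectic caps for $\xi$.
* $Y$ or $-Y$ has a weak symplectic filling. The fillings are simply connected and are distinguished relative to the boundary.
* $Y$ is a rational homology sphere that embeds as a separating hypersurface in a closed definite 4-manifold. The fillings have $b_1=0$.

As a route to the general case, they conjectured that every closed oriented 3-manifold embeds in a closed symplectic 4-manifold. Daemi, Lidman and Miller Eismeier disproved this [DLM]. The method of Akbulut and Ruberman [AR] turns relatively exotic manifolds into absolutely exotic ones, but it changes the boundary.

Recently Kasprowski, Orson, Powell and Ray [KOPR] showed that every orientable $Y$, and certain non-orientable ones, bound a *pair* of *non-orientable* 4-manifolds that are homeomorphic but not stably diffeomorphic *relative to the boundary*. They record two questions as open: which 3-manifolds have exotic fillings (cf. [K3, Problem 4.6]), and which orientable 3-manifolds have exotic orientable fillings.

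### New results

We answer both of these questions, and that of [EMM].

**Theorem A.** *Let $Y$ be a closed 3-manifold, possibly disconnected, non-orientable or empty. There are compact connected smooth 4-manifolds $X_1,X_2,\dots$ with boundary $Y$ such that:*

1. *any two are homeomorphic by a homeomorphism that is the identity on $Y$;*
2. *the universal covers of their interiors are pairwise non-diffeomorphic, so no two $X_i$ are related by any diffeomorphism;*
3. *every component of $Y$ is $\pi_1$-injective in $X_i$.*

*If $Y$ is oriented, the $X_i$ can be chosen oriented, with oriented boundary $Y$, and such that $\pi_1(X_i)$ has no non-trivial finite quotient. In particular $H_1(X_i;\mathbb Z)=0$. For every $Y$ they can instead be chosen non-orientable.*

**Theorem B.** *Let $(Y,\xi)$ be a closed co-oriented contact 3-manifold that is overtwisted on at least one component. Then $(Y,\xi)$ has connected strong symplectic caps $X_1,X_2,\dots$ satisfying (1)–(3).*

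Theorem A removes every hypothesis on $Y$ from the existence results of [EMM], and it contains their Theorem 1.6. Theorem B gives exotic caps for every non-empty closed oriented 3-manifold. Overtwisted structures have $c^+=0$ and no weak fillings, so none of them is covered by [EMM].

Our fillings have infinite fundamental group, and the proof needs this. We do not decide whether every orientable $Y$ has *simply connected* exotic fillings.

For $Y=\emptyset$, Theorem A gives closed non-orientable 4-manifolds with infinitely many smooth structures, as asked for in [Ba, Question 7]. Closed examples of this kind may also follow from the recently announced exotic 4-spheres (see [Ve] for an account). Nothing here depends on that announcement.

### Method and sources

We never use a gauge-theoretic invariant of the filling or of $Y$. We first construct a simply connected piece $N$, suitable for knot surgery, such that both $N$ and $-N$ embed in Stein domains. We then build a filling of $Y$ containing $N$, such that compact subsets of its universal cover embed in connected sums of copies of $\pm N$. An adjunction inequality then holds in the universal cover, whatever $Y$ is.

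Several ideas come from earlier work.

* Davis, Hayden, Huang, Ruberman and Sunukjian [DHHRS] detected exotic structures by genus bounds in an infinite cover; see also [Ba].
* Our numerical invariant is in the spirit of Yasui's genus invariants [Ya].
* Section 2 uses the method of Akbulut–Matveyev [AM2] and Akbulut–Yasui [AY] for raising Thurston–Bennequin numbers.
* Section 5 is a form of relative hyperbolization [Gr, DJ, DJW]. We give a direct construction using the cube complexes of Kropholler and Vigolo [KV], and analyse it by Davis's argument [Da].

Manifolds are smooth unless called PL, and corners are rounded. A *Stein domain* is compact, connected and of real dimension 4. A *surface* is closed, connected, oriented and smoothly embedded. The symbol $\natural$ denotes boundary connected sum.

## 2. A nucleus that embeds in Stein domains with both orientations

By Eliashberg's theorem [GS, Chapter 11], the class of Stein domains is closed under boundary connected sum, under attaching 1-handles, and under attaching 2-handles along Legendrian links with framing one less than the contact framing.

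Let $C$ be the contractible Akbulut–Mazur manifold. Its diagram consists of two unknots with linking number one, one dotted and one 0-framed. Let $J\subset\partial C$ be a 0-framed meridian of the dotted circle. We use two standard facts.

* $C$ has a Stein structure in which $J$ is Legendrian with contact framing $0$ [AM1].
* Attaching a 2-handle along $J$ cancels the 1-handle and leaves a 0-framed unknot. The result is $S^2\times D^2$.

Write $T=T^2\times\{0\}\subset T^2\times D^2$.

**Lemma 2.1.** *Let $A$ be an oriented manifold obtained from $T^2\times D^2$ by attaching 1- and 2-handles. There is a Stein domain $A'$, also obtained from $T^2\times D^2$ by attaching 1- and 2-handles, which embeds in $A$ preserving orientation and satisfies*
$$\chi(A')=\chi(A),\qquad \pi_1(A'\setminus T)\cong\pi_1(A\setminus T).$$

*Proof.* The manifold $T^2\times D^2$ is Stein with either orientation. Write $A=V\cup h_1\cup\dots\cup h_r$, where $V$ is a Stein domain, initially the union of $T^2\times D^2$ and the 1-handles. Arrange that the 2-handles $h_i$ are attached along a Legendrian link $K_1\cup\dots\cup K_r$, with framings
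$$(\text{contact framing})-1+\delta_i .$$
Stabilizing $K_i$ increases $\delta_i$ by one, so we may assume that all $\delta_i\ge0$. If all $\delta_i$ vanish, then $A$ is Stein.

Suppose $\delta_1>0$. Replace $V$ by the Stein domain $V\natural C$. Replace $K_1$ by the Legendrian connected sum $K_1\#J$, framed by the sum of the given framings. The contact framing of a Legendrian connected sum is the sum of the contact framings plus one [EH]. Hence $\delta_1$ drops by one. Call the new 4-manifold $A_1$.

Since $C$ is contractible, $\chi(A_1)=\chi(A)$. Also $\pi_1((V\natural C)\setminus T)=\pi_1(V\setminus T)$, and $K_1\#J$ is homotopic to $K_1$ in $(V\natural C)\setminus T$. Thus $\pi_1(A_1\setminus T)\cong\pi_1(A\setminus T)$.

Attach a further 0-framed 2-handle to $A_1$ along a 0-framed parallel of $J$, and slide $K_1\#J$ over it. This shows that $A_1\subset A\natural(S^2\times D^2)$. The latter embeds in $A$, because $S^2\times D^2$ embeds in a ball in a collar of $\partial A$. Induction on $\sum\delta_i$ completes the proof. ∎

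**Proposition 2.2.** *There is a compact oriented 4-manifold $N$, with a torus $T$ of trivial normal bundle in its interior, such that:*

1. *$N$ and $N\setminus T$ are simply connected;*
2. *the intersection form of $N$ is unimodular and indefinite of rank two, and $\Sigma=\partial N$ is an integral homology sphere;*
3. *both $N$ and $-N$ embed in Stein domains, preserving orientation.*

*Proof.* Obtain $A$ from $T^2\times D^2$ by attaching 2-handles along three disjoint circles that generate $\pi_1(T^3)$. Then $\pi_1(A\setminus T)=1$ and $\chi(A)=3$. Apply Lemma 2.1 to get a Stein domain $A'\subset A$. Apply it again, to $-A'$, to get a Stein domain $A''\subset -A'$. Put $N=-A''$. Then $-N$ is Stein and $N\subset A'$, which proves (3). The lemma also gives (1).

The manifold $N$ is a simply connected 2-handlebody with $\chi=3$. Therefore $\partial N$ is connected and $H_2(N)\cong\mathbb Z^2$. The meridian of $T$ is null-homologous in $N\setminus T$, so some class $s$ has $s\cdot[T]=1$. Since $[T]^2=0$, the Gram determinant of $[T],s$ is $-1$. This proves (2). ∎

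Fix $N$ and $T$ from now on. For $n\ge1$, let $E_n$ be the exterior of the $(2,2n+1)$ torus knot. This knot has Alexander polynomial
$$\Delta_n(t)=t^n-t^{n-1}+\dots+t^{-n}.$$
Let
$$N_n=(N\setminus\operatorname{int}(T\times D^2))\cup(S^1\times E_n)$$
be the result of knot surgery [FS1]. The longitude of the knot is glued to $\partial D^2$, and $S^1\times(\text{meridian})$ is glued to a parallel copy of $T$. We call the class $\tau\in H_2(N_n)$ of this parallel copy the *torus class*.

**Lemma 2.3.** *There is a homeomorphism $N_n\to N$ that is the identity on $\Sigma$. The class $\tau$ is non-zero, and $H_2(N_n;\mathbb Q)$ is spanned by two surfaces of square zero.*

*Proof.* The group $\pi_1(S^1\times E_n)$ is normally generated by its peripheral subgroup, and $\pi_1(N\setminus T)=1$. So $N_n$ is simply connected. The standard degree-one map $E_n\to S^1\times D^2$ induces a homology equivalence $N_n\to N$. It preserves intersection forms and sends $\tau$ to $[T]$.

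Compact simply connected smooth oriented 4-manifolds with the same homology sphere as boundary and with isomorphic intersection forms are homeomorphic relative to the boundary [Fr, Bo]. This gives the homeomorphism. Finally, if $s\cdot\tau=1$, then $\tau$ and $2s-(s\cdot s)\tau$ are independent classes of square zero. ∎

Fix two such surfaces for each $n$, and choose an integer $g_n>n$ that is at least the genus of each. Define an increasing sequence by
$$n_1=1,\qquad n_{i+1}=g_{n_i}.$$

## 3. Detecting smooth structures in the universal cover

A **marked manifold** is a 4-manifold $M$ with a locally finite, possibly empty, family of disjoint embeddings $N\to\operatorname{int}M$, called **blocks**. We impose no orientation condition on the blocks. Let $M(n)$ be the result of replacing every block by $N_n$. By Lemma 2.3, $M(n)$ is homeomorphic to $M$ relative to the boundary.

An open subset is *marked* if it contains every block that it meets. A codimension-zero embedding $M\to M'$ is *marked* if it carries blocks to blocks, respecting their parametrizations, and carries the complement of the blocks into the complement of the blocks. It then induces an embedding $M(n)\to M'(n)$.

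Since $N$ is simply connected, covers of marked manifolds are marked. If $\widetilde M$ is the universal cover of $M$, then $\widetilde M(n)$ is the universal cover of $M(n)$.

Let $N^+=N\cup(\Sigma\times[0,\infty))$, with its one block. Connected sums of marked manifolds are always formed away from the blocks.

**Definition 3.1.**

* A **model** is a connected sum of $S^4$ and finitely many copies of $N^+$ and $-N^+$.
* A marked manifold without boundary is **thin** if every compact subset lies in a marked open subset that has a marked embedding into a model.
* A connected marked manifold is **good** if the universal cover of its interior is thin.

A marked open subset of a thin manifold is thin. In a connected thin manifold, the open subset in the definition can be taken connected: enlarge the compact set to a connected one and pass to a component.

**Theorem 3.2.** *Let $X$ be a good marked manifold with at least one block. Then the universal covers of the interiors of $X(n_1),X(n_2),\dots$ are pairwise non-diffeomorphic.*

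The proof uses three known facts. For a closed simply connected oriented 4-manifold $Z$ with $b^+>1$, regard the Seiberg–Witten invariant $SW_Z$ as an element of the Laurent polynomial ring $\mathbb Z[H_2(Z)]$. Its support is the set of basic classes.

**(F1)** *A Stein domain $V$ with $b^+(V)\ge1$ embeds, preserving orientation, in such a $Z$ with $SW_Z\neq0$.*

Indeed, $\partial V$ has a simply connected strong symplectic cap containing a Gompf nucleus [EMM, Theorem 1.13]. The union $Z$ has $b^+\ge2$. It is simply connected because $\pi_1(\partial V)\to\pi_1(V)$ is onto. Taubes's theorem [Ta1] gives $SW_Z\ne0$.

**(F2)** *If $T\subset Z$ is a torus of square zero with simply connected complement, then knot surgery along $T$ with a knot $K$ multiplies $SW_Z$ by $\pm\Delta_K(t^2)$. Here $t$ is the group element $[T]$.*

This is the Fintushel–Stern formula [FS1]. The version stated here, which needs no cusp neighbourhood, is in [FS2, Lecture 3] and rests on the gluing theorem of [Ta2].

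**(F3)** *If $F\subset Z$ is a homologically non-trivial surface of square zero and genus $g\ge1$, then $|\kappa\cdot F|\le 2g-2$ for every basic class $\kappa$* [GS, Theorem 2.4.8].

We also need an elementary observation. Attaching a 3-handle to $V_1\natural V_2$ along the belt sphere of the connecting 1-handle gives the interior connected sum $V_1\#V_2$. The cocore of a 3-handle is an arc. Hence:

**(∗)** *The interior of a boundary connected sum of finitely many marked manifolds is the complement, in the connected sum of their interiors, of finitely many properly embedded lines that miss the blocks.*

**Lemma 3.3.** *Let $M$ be a model and let $F\subset M(n)$ be a surface of square zero. Suppose that $F\cdot\tau\ne0$ for the torus class $\tau$ of some block. Then $F$ has genus greater than $n$.*

*Proof.* Let $V$ be the boundary connected sum of the $k$ blocks of $M$, each enlarged by a closed collar and oriented as in $M$. By general position, $F$ can be isotoped off the lines in (∗). So we may assume $F\subset V(n)$.

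By Proposition 2.2(3), a boundary connected sum of $k$ Stein domains contains disjoint copies of the $k$ oriented, collared blocks. Embed this Stein domain in a closed manifold $Z$ as in (F1). The complement of these copies is connected, because each has connected boundary. Joining them by thickened arcs embeds $V$ in $Z$. Thus $F\subset Z(n)$.

The manifold $Z(n)$ is obtained from $Z$ by $k$ successive knot surgeries. Every intermediate manifold is homeomorphic to $Z$. In each of them, the fundamental group of the complement of the next torus is normally generated by a meridian, and so is trivial by Proposition 2.2(1). Let $\tau_1,\dots,\tau_k$ be the torus classes, and $t_1,\dots,t_k$ the corresponding group elements. By (F2),
$$SW_{Z(n)}=\pm SW_Z\cdot\prod_{j=1}^k\Delta_n(t_j^2).$$

For a non-zero Laurent polynomial $f$, let $w(f)$ be the difference between the largest and smallest values of $\kappa\cdot F$, for $\kappa$ in the support of $f$. The ring has no zero divisors, so $w(ff')=w(f)+w(f')$. Therefore
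$$w(SW_{Z(n)})\ \ge\ \sum_j 4n\,|\tau_j\cdot F|\ \ge\ 4n .$$
Some basic class $\kappa$ thus has $|\kappa\cdot F|\ge2n$. If $F$ had genus at most $n$, we could add trivial handles to make its genus exactly $n$. This would contradict (F3). ∎

*Proof of Theorem 3.2.* For a connected orientable 4-manifold $M$, let $\overline H(M)$ be the quotient of $H_2(M;\mathbb Q)$ by the radical of the intersection form. Let $\mu(M)$ be the least $g$ such that $\overline H(M)$ is spanned by surfaces of square zero and genus at most $g$. Put $\mu(M)=\infty$ if there is no such $g$. This number does not depend on the orientation and is a diffeomorphism invariant.

Let $U$ be the universal cover of $\operatorname{int}X$. We claim that
$$n<\mu(U(n))\le g_n. \tag{1}$$

Let $U^\circ$ be the complement of the blocks in $U$. Since $\Sigma$ is a homology sphere, the Mayer–Vietoris sequence gives an orthogonal splitting
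$$H_2(U(n);\mathbb Q)=H_2(U^\circ;\mathbb Q)\oplus\bigoplus_{\text{blocks}}H_2(N_n;\mathbb Q).$$
Any two 2-cycles in $U^\circ$ lie in a connected marked open set that has a marked embedding into a model. Their images lie in the complement of the blocks of the model. That complement is a connected sum of $S^4$ and copies of $\pm\Sigma\times\mathbb R$, so it has $H_2=0$. The two cycles therefore have intersection number zero.

It follows that $\overline H(U(n))=\bigoplus H_2(N_n;\mathbb Q)$. This gives the upper bound in (1).

For the lower bound, fix a block, with torus class $\tau$. This class is not in the radical. So any family of square-zero surfaces spanning $\overline H(U(n))$ contains a surface $F$ with $F\cdot\tau\neq0$. Since $U$ is thin, there is a connected marked open set $O\subset U$ which contains the chosen block, has $F\subset O(n)$, and has a marked embedding into a model. By Lemma 3.3, the genus of $F$ exceeds $n$. This proves (1).

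Finally, (1) gives $\mu(U(n_i))\le g_{n_i}=n_{i+1}<\mu(U(n_{i+1}))$. ∎

## 4. Gluing good manifolds

**Lemma 4.1.** *Let $\mathcal T$ be a countable tree with a connected thin manifold $M_v$ at each vertex. For each edge $e=vw$, let $R_e$ be $D^4$ or $\mathbb R\times D^3$, properly embedded in both $M_v$ and $M_w$. Assume that in each $M_v$ these sets form a locally finite disjoint family missing the blocks. Remove their interiors and identify the two copies of each $\partial R_e$. The resulting manifold $M$ is thin.*

*Proof.* First consider a connected sum $M_1\#M_2$. Any compact subset lies in $O_1\#O_2$, where $O_i\subset M_i$ is a connected marked open set that contains the summing ball and has a marked embedding into a model. Then $O_1\#O_2$ has a marked embedding into a connected sum of two models. This sum is again a model, by the disc theorem applied in the connected complements of the blocks. Thus finite connected sums of connected thin manifolds are thin.

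In general, a compact set $K\subset M$ meets only the closed pieces belonging to some finite subtree $\mathcal T_0$. Call $e$ a *tube edge* if $R_e=\mathbb R\times D^3$. Choose $\ell$ so that $K\cap\partial R_e\subset(-\ell,\ell)\times S^2$ for every tube edge of $\mathcal T_0$. From the union of the pieces belonging to $\mathcal T_0$, delete

* $\partial R_e$, for all edges $e$ not in $\mathcal T_0$, and
* $\{|t|\ge \ell\}\times S^2\subset \partial R_e$, for all tube edges of $\mathcal T_0$.

What remains is a marked open neighbourhood $O$ of $K$.

Now form the ordinary connected sum of the $M_v$, $v\in\mathcal T_0$, using the ball $[-\ell-1,\ell+1]\times D^3$ for each tube edge. The set $O$ is also a marked open subset of this finite connected sum. So $O$ is thin, and hence so is $M$. ∎

Let $X'$ and $X''$ be connected oriented marked manifolds. Choose $m\ge1$ disjoint circles in the interior of each, missing the blocks. Remove tubular neighbourhoods $S^1\times D^3$ of these circles and identify the new boundary components in pairs. Use for this parametrizations of the neighbourhoods that preserve orientation in $X'$ and reverse it in $X''$. We call the result a **circle sum**.

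**Corollary 4.2.** *A connected sum of two good manifolds is good. A circle sum of two good manifolds is good if every circle used has infinite order in the fundamental group of its summand. In both cases the fundamental groups of the summands inject.*

*Proof.* Removing balls or neighbourhoods of circles from a 4-manifold does not change its fundamental group. The sum is therefore a graph of spaces whose edge groups, trivial or infinite cyclic, inject into the vertex groups. By Bass–Serre theory the vertex groups inject, and the universal cover is a tree of universal covers of the pieces. A neighbourhood of a circle of infinite order lifts to properly embedded copies of $\mathbb R\times D^3$. Apply Lemma 4.1. ∎

**Lemma 4.3.** *For every closed connected 3-manifold $L$, the manifolds $L\times\mathbb R$ and $L\times S^1$, with no blocks, are good. In particular $S^1\times S^3$ and $T^4$ are good.*

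*Proof.* Passing to a double cover, assume that $L$ is orientable. By prime decomposition and geometrization, $L$ is a connected sum of manifolds with universal cover $S^3$, $\mathbb R^3$ or $S^2\times\mathbb R$. Each of these is an open subset of $S^3$. Every compact subset of $\widetilde L$ has a neighbourhood that embeds in a finite connected sum of such open sets, and hence in $S^3$. Finally, $S^3\times\mathbb R$ embeds in $S^4$. ∎

## 5. Every 3-manifold has a good filling

A simplicial complex is *flag* if every set of pairwise adjacent vertices spans a simplex. A *colouring* assigns to each vertex an element of $\{0,1,2,3,4\}$, so that adjacent vertices have different colours.

**Lemma 5.1.** *There is a coloured flag PL triangulation $B$ of $S^3$ in which exactly one tetrahedron $\sigma$ has no vertex of colour $0$.*

*Proof.* Start with the boundary of the 4-dimensional cross-polytope, and give the vertices $\pm e_i$ colour $i$, for $1\le i\le4$. Fix a tetrahedron $\sigma$. Subdivide the simplices that are not faces of $\sigma$, in order of increasing dimension.

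* Divide an edge with end colours $i,j$ into three edges, with consecutive vertex colours $i,j,i,j$.
* Replace a triangle by the cone on its subdivided boundary. Give the apex the colour in $\{1,2,3,4\}$ that does not occur on that boundary.
* Replace a tetrahedron by the cone on its subdivided boundary. Give the apex colour $0$.

This is a colouring, and every tetrahedron other than $\sigma$ has a vertex of colour $0$.

Let $\rho$ be an original triangle or tetrahedron that was subdivided. Then its subdivided boundary is a full subcomplex of $B$. Indeed, a simplex of $B$ that is not a face of $\sigma$ has a vertex in the interior of the smallest original simplex containing it. So it lies in $\partial\rho$ if its vertices do. A face of $\sigma$ with vertices in $\rho$ is a proper face of $\rho$.

Now let $S$ be a set of pairwise adjacent vertices. If $S$ contains no apex, it is a clique in the subdivided original 1-skeleton. All 3-cycles of that graph lie in $\sigma$, so $S$ spans a simplex. Otherwise, choose an apex $x\in S$ whose original simplex $\rho$ has the largest possible dimension. The other vertices of $S$ then lie in $\partial\rho$. By induction on $|S|$ they span a simplex, which lies in $\partial\rho$ by fullness. Its cone with apex $x$ is spanned by $S$. ∎

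**Proposition 5.2.** *Let $W$ be a compact connected 4-manifold with boundary components $L_1,\dots,L_r$. There is a finite connected cube complex $P$, with distinct vertices $p_1,\dots,p_r$, such that:*

1. *all vertex links are flag;*
2. *the link of $p_j$ is PL homeomorphic to $L_j$, and all other vertex links are PL 3-spheres.*

*Thus deleting small open cone neighbourhoods of the $p_j$ leaves a compact connected PL 4-manifold $E$ with $\partial E=\partial W$. If $W$ is oriented, then $E$ can be oriented so that this is an equality of oriented manifolds.*

*Proof.* Triangulate $W$ and cone off each $L_j$ with a new vertex $w_j$. Let $A$ be the barycentric subdivision of the result. It is flag. Colour each barycentre by the dimension of its simplex, so that $w_j$ has colour $0$. The link of $w_j$ in $A$ is PL homeomorphic to $L_j$. The link of every other non-empty simplex is a PL sphere, possibly empty.

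We take for $P$ the cube complex with coupled links [KV] associated with $A$ and the sphere $B$ of Lemma 5.1. Explicitly, let $A_i$ and $B_i$ be the sets of vertices of colour $i$, and let $G_i$ be the complete bipartite graph between them. Suppose that $a$ and $b$ are simplices of $A$ and $B$, possibly empty, such that every colour occurs in $a$ or in $b$. The vertices of colour $i$ in $a$ and $b$ span a vertex or an edge $Q_i$ of $G_i$. Put
$$Q(a,b)=Q_0\times\dots\times Q_4\subset G_0\times\dots\times G_4 .$$
This is a cube of dimension $|a|+|b|-5$, where $|\cdot|$ counts vertices. Its faces are cubes of the same form. Moreover, $Q(a,b)\subset Q(a',b')$ if and only if $a\subset a'$ and $b\subset b'$. Let $P$ be the union of these cubes.

*Links.* The cube $Q(a,b)$ is a vertex exactly when $a$ and $b$ have complementary sets of colours. By the description of inclusions, its link is the join
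$$\operatorname{Lk}_A(a)*\operatorname{Lk}_B(b),$$
where $\operatorname{Lk}_B(\emptyset)=B$. Links and joins of flag complexes are flag, which proves (1).

Since $|b|\le4$, the simplex $a$ is non-empty. So the join is a PL 3-sphere unless $a=w_j$ for some $j$. In that case $b$ has colours $1,2,3,4$, which forces $b=\sigma$. The vertex $p_j=Q(w_j,\sigma)$ has link $\operatorname{Lk}_A(w_j)\cong L_j$. This proves (2).

*Connectedness.* Every cube lies in a 4-cube $Q(a,b)$, with $a$ and $b$ top-dimensional. Call two top-dimensional simplices adjacent if they share a face of codimension one. In both $A$ and $B$, any two top-dimensional simplices are joined by a chain of adjacent ones.

If $b,b'$ are adjacent, then $Q(a,b)$ and $Q(a,b')$ share a 3-face. If $a,a'$ are adjacent and differ in their vertex of colour $i$, then $Q(a,b)$ and $Q(a',b)$ share a 3-face whenever $b$ contains the colour $i$. Such a $b$ exists for each $i$. Hence $P$ is connected. Every 3-cube lies in exactly two 4-cubes, related in one of these two ways.

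*Orientation.* Suppose $W$, and hence $A$, is oriented. Orient $B$, $\Delta^4$ and $\partial[0,1]^5$. The colourings define simplicial maps $A\to\Delta^4$ and $B\to\partial\Delta^4$. Let $\epsilon(a),\eta(b)\in\{\pm1\}$ be their orientation signs on top-dimensional simplices.

Sending $A_i$ to $0$ and $B_i$ to $1$ defines a map $f:P\to[0,1]^5$. It sends a 4-cube $Q(a,b)$ isomorphically onto the facet $\{t_m=0\}$, where $m$ is the colour missing from $b$. Orient $Q(a,b)$ by $\epsilon(a)\eta(b)$ times the orientation pulled back from $\partial[0,1]^5$. Across a 3-face there are three possibilities.

* The simplex $a$ changes. Then $f$ folds the two cubes onto one facet, and $\epsilon$ changes sign.
* The simplex $b$ changes but its missing colour does not. Then $f$ folds, and $\eta$ changes sign.
* The simplex $b$ and its missing colour both change. Then $f$ maps the two cubes to adjacent facets, and $\eta$ is unchanged.

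In each case the two orientations are compatible, so $E$ is oriented.

The tetrahedra in the link of $p_j$ come from the cubes $Q(a,\sigma)$ with $w_j\in a$, and are identified with the faces $a\setminus w_j$. Consider the orientation of such a tetrahedron induced from $P$, and the one induced from $a\subset A$. Each is $\epsilon(a)$ times the colour ordering, up to a sign independent of $a$ and $j$. After reversing the orientation of $E$ if necessary, we get $\partial E=\partial W$ as oriented manifolds. ∎

**Proposition 5.3.** *Every closed 3-manifold $Y$ bounds a compact good marked manifold $X$ with one block, in which every component of $Y$ is $\pi_1$-injective. If $Y$ is oriented, $X$ can be chosen oriented with $\partial X=Y$.*

*Proof.* The oriented and unoriented bordism groups vanish in dimension three. Choose a compact connected $W$ with $\partial W=Y\sqcup-\Sigma$, oriented if $Y$ is. Let $P$ and $E$ be given by Proposition 5.2. A PL manifold of dimension at most four has a compatible smooth structure, unique up to diffeomorphism [HM, Ce]. Smooth $E$ and put
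$$X=E\cup_\Sigma N .$$

Let $\widetilde P$ be the universal cover of $P$, and let $\widehat E\subset\widetilde P$ be the preimage of $E$. The deleted cones are contractible, so each boundary component of $\widehat E$ maps diffeomorphically to a component of $\partial E$. Filling the copies of $\Sigma$ with blocks gives a connected cover $\widehat X\to X$.

**Step 1: $\widehat E$ is an increasing union of boundary connected sums.** By Gromov's link condition [Gr], $\widetilde P$ is a CAT(0) cube complex. Fix a vertex $v_0$, and let $d(v)$ be the edge distance from $v_0$ to $v$. Call a neighbour $w$ of $v$ *lower* if $d(w)<d(v)$. We use two standard properties of CAT(0) cube complexes [Sa, Ch].

(a) On each cube, $d$ is minimal at a unique vertex. Every other vertex of the cube has a lower neighbour in the cube.

(b) For $v\ne v_0$, the edges from $v$ to its lower neighbours span a cube. They therefore form a non-empty simplex $\sigma_v$ of $\operatorname{Lk}(v)$.

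Let $D(v)$ be the closed star of $v$ in the barycentric subdivision of $\widetilde P$. Its simplices are the chains of cubes that all contain $v$. It is a cone whose base $\partial D(v)$ is the barycentric subdivision of $\operatorname{Lk}(v)$. These stars cover $\widetilde P$.

List the vertices as $v_0,v_1,\dots$ with $d$ non-decreasing. For $v=v_k$ and $k\ge1$, we claim that
$$D(v)\cap\bigcup_{i<k}D(v_i)=\bigcup_{w\text{ a lower neighbour of }v}D(v)\cap D(w). \tag{2}$$
The inclusion $\supset$ is clear. For the converse, take a chain in $D(v)\cap D(v_i)$ with $i<k$, and let $Q$ be its smallest cube. Then $Q$ contains both $v$ and $v_i$, and $d(v_i)\le d(v)$. So $v$ is not the unique minimum of $d$ on $Q$. By (a), $Q$ contains a lower neighbour $w$ of $v$. The chain then lies in $D(w)$, which proves (2).

By (b), the right side of (2) is the derived neighbourhood of the simplex $\sigma_v$ in the closed PL 3-manifold $\operatorname{Lk}(v)$. It is therefore a PL 3-ball [RS, Chapter 3].

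Choose the deleted cones inside the interiors of the stars, and put $D'(v)=D(v)\cap\widehat E$. This is either a PL 4-ball or a product $L\times[0,1]$. In the second case $L\times 0$ is a component of $\partial\widehat E$ and $L\times1=\partial D(v)$. Put
$$\widehat E_k=D'(v_0)\cup\dots\cup D'(v_k).$$
By (2) and induction, $\widehat E_k$ is a PL manifold obtained by gluing $D'(v_k)$ to $\widehat E_{k-1}$ along a 3-ball in their boundaries. This ball misses $\partial\widehat E$. Thus $\widehat E_k$ is a boundary connected sum of 4-balls and products $L\times[0,1]$, the latter summed along $L\times1$.

**Step 2: $X$ is good.** Remove from $\widehat E_k$ the boundary component that is not in $\partial\widehat E$. What remains is open in $\widehat E$. By uniqueness of smoothings, it is diffeomorphic to the corresponding part of a smooth boundary connected sum. Attach the adjacent blocks and delete the remaining boundary.

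This gives marked open sets $U_0\subset U_1\subset\cdots$ that exhaust $\operatorname{int}\widehat X$. Each $U_k$ is the interior of a boundary connected sum of 4-balls, collared blocks, and products $L\times[0,1]$ with $L$ a component of $Y$.

By (∗), $U_k$ is the complement of finitely many properly embedded lines in a connected sum $M_k$ of copies of $\mathbb R^4$, $\pm N^+$ and the manifolds $L\times\mathbb R$. By Corollary 4.2 and Lemma 4.3, $M_k$ is good. Removing lines does not change $\pi_1$. So the universal cover of $U_k$ is a marked open subset of that of $M_k$, and is therefore thin.

By van Kampen's theorem, $\pi_1(U_k)\to\pi_1(U_{k+1})$ is the inclusion of a free factor. Hence $\pi_1(U_k)$ injects into $\pi_1(\widehat X)\subset\pi_1(X)$. In particular, every component of $Y$ is $\pi_1$-injective in $X$.

Finally, a compact connected subset of the universal cover of $\operatorname{int}X$ projects into some $U_k$. It lies in one component of the preimage of $U_k$. By injectivity, that component is the universal cover of $U_k$, which is thin. Thus $X$ is good. ∎

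## 6. Proof of Theorem A

To remove finite quotients we use one more good manifold.

**Lemma 6.1.** *There is a closed oriented good 4-manifold $S$, with no blocks, whose fundamental group is infinite, simple and torsion-free.*

*Proof.* Burger and Mozes [BM] constructed a finite square complex $K$ whose universal cover is a product of two trees, and whose fundamental group $\Gamma$ is infinite, simple and torsion-free.

Build an orientable 5-dimensional handlebody $H$ with one $i$-handle for each $i$-cell of $K$. Let each attaching circle run over the 1-handles exactly as the boundary of its square runs over the edges. Put $S=\partial H$. The dual handles have index at least three, so $S$ is connected and $\pi_1(S)=\pi_1(H)=\Gamma$. Thus $\widetilde S=\partial\widetilde H$.

The handles of $\widetilde H$ correspond to the cells of $\widetilde K$. A compact subset of $\widetilde S$ has a neighbourhood meeting only finitely many handles. This neighbourhood lies in $\partial H_0$, where $H_0$ is the subhandlebody corresponding to a product of two sufficiently large finite subtrees. Such a product collapses cellularly to a point, and each elementary collapse corresponds to a cancelling pair of handles. So $H_0\cong D^5$ and $\partial H_0\cong S^4$. ∎

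*Proof of Theorem A.* Suppose that $X$ is a compact good marked manifold with at least one block and with boundary $Y$, and that each component of $Y$ is $\pi_1$-injective. Put $X_i=X(n_i)$. Lemma 2.3 gives (1) and (3), and Theorem 3.2 gives (2).

Proposition 5.3 provides such a manifold $X'$. For non-orientable examples take $X=X'\#\mathbb{RP}^4$. This is good by Corollary 4.2, since the universal cover of $\mathbb{RP}^4$ is $S^4$.

Now let $Y$ and $X'$ be oriented. The manifold $X''=X'\#(S^1\times S^3)$ is good, and $\pi_1(X'')=\pi_1(X')*\langle u\rangle$. If $x_1,\dots,x_m$ generate $\pi_1(X')$, then
$$u,\ x_1u,\ \dots,\ x_mu$$
generate $\pi_1(X'')$, and all have infinite order. Represent them by disjoint circles missing the block. This is possible because $N$ is simply connected with connected boundary.

Along each of these circles in turn, form a circle sum with a new copy of $S$, using a homotopically non-trivial circle in $S$. By Corollary 4.2, the circles not yet used keep infinite order. The final manifold $X$ is oriented and good, and the components of $Y$ remain $\pi_1$-injective.

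A homomorphism from $\pi_1(X)$ to a finite group kills every copy of the infinite simple group $\Gamma$. It therefore kills $u,x_1u,\dots,x_mu$, and so it is trivial. Hence $\pi_1(X_i)\cong\pi_1(X)$ has no non-trivial finite quotient. The finitely generated abelian group $H_1(X_i;\mathbb Z)$ is then zero. ∎

## 7. Proof of Theorem B

We use two results from symplectic topology.

**(S1)** (Honda [Ho2]; see also [Ge, §1.3].) *Let $\omega$ be a closed self-dual 2-form on a closed oriented Riemannian 4-manifold, transverse to the zero section of $\Lambda^+$. After $\omega$ is modified near its zero circles, the complement of suitable open tubular neighbourhoods of these circles is symplectic with strongly concave boundary. The contact structure on each boundary component $S^1\times S^2$ is overtwisted.*

**(S2)** (Eliashberg–Murphy [EM, Theorem 1.1].) *Let $W$ be a connected oriented 4-dimensional cobordism between non-empty, possibly disconnected, contact manifolds. Suppose that each end has an overtwisted component. Suppose also that the almost complex structure determined along $\partial W$ by the contact structures extends over $W$. Then $W$ has the structure of a Liouville cobordism between the given contact manifolds.*

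**Step 1: a concave piece.** Let $L=T^3\#T^3$. For a generic metric, $L$ has a non-zero harmonic 1-form $\alpha$ whose zeros are non-degenerate [Ho1]. The manifold $L$ is not prime, so it does not fibre over the circle. By Tischler's theorem [Ti], $\alpha$ has $m\ge1$ zeros.

On $Z=S^1\times L$ with the product metric, the form
$$\omega=dt\wedge\alpha+*_L\alpha$$
is closed, self-dual and transverse to zero. Its zero set $S^1\times\alpha^{-1}(0)$ consists of $m$ circles, each of infinite order in $\pi_1(Z)$. Let $Z_0$ be the symplectic manifold with concave boundary given by (S1). The manifold $Z$ is good by Lemma 4.3.

**Step 2: the smooth manifolds.** By Section 6, there is a compact oriented good manifold $X$ with one block, with $\partial X=-Y$ and $H_1(X)=0$, and with $\pi_1$-injective boundary components. Its fundamental group has elements of infinite order. Choose $m$ disjoint circles of infinite order missing the block, and let $W$ be the complement of their open tubular neighbourhoods. Then $H_1(W)=0$.

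Form the circle sum $W\cup Z_0$ of $X$ and $Z$. By Corollary 4.2 and Lemma 4.3, the manifolds
$$X^{(r)}=(W\# rT^4)\cup Z_0,\qquad r=1,2,$$
are good and have $\pi_1$-injective boundary components. For each fixed $r$, the family $X^{(r)}(n_i)$ therefore satisfies (1)–(3).

Give the $m$ new boundary components of $W$ the overtwisted contact structures coming from $\partial Z_0$. They are positive for the boundary orientation of $W$, because $\partial Z_0$ is concave. We regard $W(n)$ as a cobordism from $(Y,\xi)$ to these contact manifolds.

**Step 3: almost complex structures.** On an oriented Riemannian 4-manifold, a compatible almost complex structure is equivalent to a spin$^c$ structure with a unit section of its positive spinor bundle [KM, Lemma 2.1]. The contact structures provide these data along $\partial W(n)$.

Every oriented 4-manifold has a spin$^c$ structure. Since
$$H^3(W(n),\partial W(n))\cong H_1(W(n))=0,$$
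the restriction $H^2(W(n))\to H^2(\partial W(n))$ is onto. So the boundary spin$^c$ structure extends over $W(n)$. Fix an extension. The only obstruction to extending the unit spinor is the relative Euler number $e\in\mathbb Z$ of the positive spinor bundle.

For a closed spin$^c$ 4-manifold $M$, this Euler number is
$$e(M)=\tfrac14\big(c_1^2-2\chi(M)-3\operatorname{sign}(M)\big).$$
By excision, connected sum with $M$ changes $e$ by $e(M)-e(S^4)=e(M)+1$. For $M=T^4$ with $c_1=2x$, the change is $x\cdot x+1$. The intersection form of $T^4$ is a sum of three hyperbolic planes, so this change can be any odd integer.

We can therefore make $e$ vanish using one copy of $T^4$ if $e$ is odd, and two copies if $e$ is even. So for each $n$ there is $r(n)\in\{1,2\}$ such that the boundary almost complex structure extends over $W(n)\#r(n)T^4$.

**Step 4: the caps.** By (S2), $W(n)\#r(n)T^4$ is a Liouville cobordism from $(Y,\xi)$ to the contact boundary of $Z_0$. After rescaling the form on $Z_0$ and inserting a piece of symplectization, we can glue the two symplectically. This makes $X^{(r(n))}(n)$ a strong symplectic cap for $(Y,\xi)$.

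Some $r\in\{1,2\}$ equals $r(n_i)$ for infinitely many $i$. The corresponding caps $X^{(r)}(n_i)$ satisfy (1)–(3) by Step 2. ∎
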